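\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{definition}[subsubsection]{Definition}

\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\enh}{\mathrm{enh}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Liealg}{\mathrm{Lie}\textup{-alg}}
\newcommand{\Comcoalg}{\mathrm{Com}\textup{-coalg}}
\newcommand{\Symcomod}{\mathrm{Sym}\textup{-comod}}
\newcommand{\pa}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ran}{Ran}
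\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Chev}{Chev}
\DeclareMathOperator{\CC}{C}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{Chiral Koszul duality by induction on the number of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Francis and Gaitsgory that the Chevalley functor is an equivalence between chiral Lie algebras and chiral commutative coalgebras on the Ran space of a scheme $X$, and that it matches the Lie algebras supported on $X$ with the factorization coalgebras. Both assertions are read off from one finite filtration on each power of $X$. The proof needs no cobar construction, no biduality for operads, and no tower of nilpotent tensor categories.
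\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Beilinson and Drinfeld showed that a chiral algebra on a curve carries the same information as a factorization algebra (\cite{BD}, Theorem 3.4.9). Francis and Gaitsgory \cite{FG} extended this to schemes of any dimension. They obtained it from a Koszul duality between all Lie algebras and all commutative coalgebras in D-modules on the Ran space.

\medskip

Most of the work in their proof concerns the functor from coalgebras to Lie algebras. In this paper we prove the same theorem by studying only the functor in the other direction, the Chevalley complex.

\ssec{Contents}

\sssec{The statement}

Let $X$ be a separated scheme of finite type over a field $k$ of characteristic $0$. Let $\Liealg^{\ch}(\Ran X)$ and $\Comcoalg^{\ch}(\Ran X)$ be the $\infty$-categories of Lie algebras and of non-unital commutative coalgebras in $\fD(\Ran X)$, for the chiral tensor product. The definitions are recalled in Sections \ref{s:ran} and \ref{s:chev}. The following is Theorem 1.2.4 of \cite{FG}.

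\begin{theorem}\label{t:main}
{\em(a)} The Chevalley functor and its right adjoint
$$\CC^{\ch}:\Liealg^{\ch}(\Ran X)\rightleftarrows \Comcoalg^{\ch}(\Ran X):\Prim^{\ch}[-1]$$
are mutually inverse equivalences.

\smallskip

\noindent{\em(b)} A Lie algebra $L$ is supported on $X$ if and only if $\CC^{\ch}(L)$ is a factorization coalgebra. Hence {\em(a)} restricts to an equivalence $\Liealg^{\ch}(X)\simeq \Fact(X)$.
\end{theorem}

\sssec{The argument}

Write $M_I$ for the $!$-restriction of $M\in\fD(\Ran X)$ to $X^I$, and put $V=L[1]$. The object $\CC^{\ch}(L)_I$ is a finite extension of pieces indexed by the partitions of $I$. The partition with one block contributes $V_I$. Every other piece is built from the $V_b$ with $|b|<|I|$. For two points this is the exact triangle
$$V_{\{1,2\}}\longrightarrow \CC^{\ch}(L)_{\{1,2\}}\longrightarrow \jmath_*\jmath^*(V_{\{1\}}\boxtimes V_{\{2\}}),$$
where $\jmath$ is the embedding of the complement of the diagonal.

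\medskip

So a property that survives cones and external products passes from $\CC^{\ch}(L)$ back to $L$, by induction on $|I|$. We use this for two properties: that a morphism is invertible, and that a cosimplicial object is built in finitely many steps from split ones. They give the two hypotheses of the Barr--Beck--Lurie theorem, and hence (a). For (b), we observe that each factorization map projects onto some of the pieces, and we determine when the remaining pieces vanish. Section \ref{s:tot} contains the one lemma on totalizations that we need, and Section \ref{s:proof} contains the proof.

\ssec{Relation to earlier work}

\sssec{}

The proof of (a) in \cite{FG}, Sections 4.1 and 5.1, presents $\fD(\Ran X)$ as a limit of nilpotent tensor categories and reduces the problem to those. There it shows that the cobar construction is a finite limit, preserves sifted colimits and is conservative. It then resolves an algebra by free ones and applies bar-cobar biduality for operads. We use none of these steps. That argument has since been adapted to graded $\mathbb E_n$-algebras in \cite{Bu}, Appendix A, and to families in \cite{Na}.

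\medskip

Heuts \cite{He} determined the largest subcategories on which operadic Koszul duality is an equivalence, using truncations of operads and a limit decomposition of the category of coalgebras. For chain complexes, his theorem is reproved with point-set models in \cite{PRY}. Ching and Harper \cite{CH} treat connected algebras in spectra by connectivity estimates. We do not rely on these results.

\sssec{}

The closest precedent for our proof of (a) is the work of Brantner and Mathew, \cite{BM}, Section 4. They observed that the hypotheses of the Barr--Beck--Lurie theorem are easier to check for connected graded algebras, and they noted the analogy with \cite{FG}. We follow this strategy, with the number of points in the role of the weight. Our objects satisfy no finiteness or connectivity conditions. To control their totalizations we borrow a device from descent theory, namely thick subcategories of diagrams whose limits are preserved by all exact functors; see \cite{Ma}, Section 3.

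\medskip

The use of the Chevalley filtration for (b), and the induction in its converse direction, come from \cite{FG}, Section 5.2, and go back to \cite{BD}, Section 3.4. We treat all factorization maps at once, which removes the reduction in \cite{FG}, Section 5.2.2. The preliminary facts \ref{p:tensor}, \ref{l:filtration} and \ref{l:res} below also appear in \cite{FG}; we prove them here.

\ssec{Conventions}

Categories are $\infty$-categories, and ``continuous'' means colimit-preserving. The finite sets $I,J,K$ are non-empty. A \emph{thick} subcategory of a stable category is a full subcategory closed under shifts, cones and retracts.

\medskip

We use the same formalism of D-modules as \cite{FG}; it is constructed in \cite{GR}, Chapter 4. It provides continuous functors $f_*$, $f^!$ and $\boxtimes$, with base change and the K\"unneth formulas. For a closed embedding $\imath$ with open complement $\jmath$, the functor $\imath_*$ is fully faithful and left adjoint to $\imath^!$, and there is an excision triangle $\imath_*\imath^!\to \mathrm{Id}\to\jmath_*\jmath^*$.

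\section{The chiral tensor product and factorization}\label{s:ran}

\ssec{The Ran space}

\sssec{}

A surjection $\alpha:I\onto I'$ defines a diagonal $\Delta(\alpha):X^{I'}\to X^I$, which is a closed embedding because $X$ is separated. By definition, $\fD(\Ran X)$ is the limit of the categories $\fD(X^I)$ under the functors $\Delta(\alpha)^!$.

\medskip

The evaluation functors $M\mapsto M_I$ are jointly conservative. They preserve limits and colimits, since the functors $\Delta(\alpha)^!$ do. Their left adjoints $\Delta^I_*$ exhibit $\fD(\Ran X)$ as the colimit of the presentable categories $\fD(X^I)$ under the functors $\Delta(\alpha)_*$ (\cite{L1}, Section 5.5.3).

\sssec{}\label{sss:strata}

Let $U_I\subset X^I$ be the locus where all coordinates are distinct. The scheme $X^I$ has one stratum $\Delta(\alpha)(U_{I'})$ for each quotient $\alpha:I\onto I'$. By excision, a D-module on $X^I$ is a finite extension of the direct images of its $!$-restrictions to the strata. This has two consequences:

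\begin{itemize}
\item[(i)] If $M\in\fD(\Ran X)$ and $M_I|_{U_I}=0$ for all $I$, then $M=0$.
\item[(ii)] The objects $\Delta^K_*N$, where $N\in\fD(X^K)$ is a direct image from $U_K$, generate $\fD(\Ran X)$ under colimits.
\end{itemize}

\begin{lemma}\label{l:generators}
If $N\in\fD(X^K)$ is a direct image from $U_K$, then
$$(\Delta^K_*N)_I\simeq \bigoplus_{\gamma:I\onto K}\Delta(\gamma)_*N.$$
\end{lemma}

\begin{proof}
Consider the category of all families $E_I\in \fD(X^I)$ with coherent maps $\Delta(\alpha)_*E_{I'}\to E_I$, that is, the lax limit. It contains $\fD(\Ran X)$ as the full subcategory on which the adjoint maps $E_{I'}\to\Delta(\alpha)^!E_I$ are isomorphisms. On the larger category, the left adjoint of evaluation at $K$ is given by left Kan extension, so it sends $N$ to the family $E_I=\bigoplus_\gamma\Delta(\gamma)_*N$.

It suffices to check that this family lies in $\fD(\Ran X)$. If $\gamma=\gamma'\alpha$, then $\Delta(\alpha)^!\Delta(\gamma)_*N\simeq\Delta(\gamma')_*N$. If $\gamma$ does not factor through $\alpha$, then $\Delta(\gamma)(U_K)$ misses the diagonal $X^{I'}$, so $\Delta(\alpha)^!\Delta(\gamma)_*N=0$ by base change.
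\end{proof}

One says that $M$ is \emph{supported on $X$} if it lies in the essential image of $\Delta^{\pt}_*$.

\begin{cor}\label{c:support}
If $M$ is supported on $X$, then each $M_I$ is supported on the small diagonal of $X^I$. Conversely, if $M_I|_{U_I}=0$ whenever $|I|\geq 2$, then $M$ is supported on $X$.
\end{cor}

\begin{proof}
The first assertion is the case $K=\pt$ of the lemma. For the second, the same case shows that the counit $\Delta^{\pt}_*(M_{\pt})\to M$ is an isomorphism on every $U_I$. Apply \ref{sss:strata}(i) to its cone.
\end{proof}

\ssec{The chiral tensor product}

\sssec{}

Let $\pi:I\onto J$ have fibers $I_j$. Let $\jmath(\pi):U(\pi)\hookrightarrow X^I$ be the locus where $x_i\neq x_{i'}$ whenever $\pi(i)\neq\pi(i')$. For $N_j\in\fD(X^{I_j})$, put
$$\boxtimes_\pi(N_j):=\jmath(\pi)_*\jmath(\pi)^*\bigl(\boxtimes_{j\in J}\,N_j\bigr)\in\fD(X^I).$$
Suppose that $\pi=\kappa\gamma$, where $\kappa:K\onto J$ and $\gamma$ is the disjoint union of surjections $\gamma_j:I_j\onto K_j$. Then for $N_j\in\fD(X^{K_j})$, base change gives
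\begin{equation}\label{e:base change}
\boxtimes_\pi\bigl(\Delta(\gamma_j)_*N_j\bigr)\simeq\Delta(\gamma)_*\bigl(\boxtimes_\kappa(N_j)\bigr).
\end{equation}

The \emph{chiral tensor product} is the non-unital symmetric monoidal structure that these operations induce on the colimit $\fD(\Ran X)$ (\cite{FG}, Section 2.2). We denote it by $\otimes$. It is continuous in each variable, and by definition
$$\bigotimes_{j\in J}\Delta^{I_j}_*N_j\simeq\Delta^I_*\bigl(\boxtimes_\pi(N_j)\bigr).$$

For $M_j\in\fD(\Ran X)$, tensor together the counits $\Delta^{I_j}_*(M_j)_{I_j}\to M_j$. By adjunction, and summing over $\pi$, we obtain a natural map
\begin{equation}\label{e:tensor}
\bigoplus_{\pi:I\onto J}\boxtimes_\pi\bigl((M_j)_{I_j}\bigr)\longrightarrow\Bigl(\bigotimes_{j\in J}M_j\Bigr)_I,
\end{equation}
compatible with permuting and regrouping the factors.

\begin{prop}\label{p:tensor}
The map \eqref{e:tensor} is an isomorphism.
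\end{prop}

\begin{proof}
Both sides are continuous in each $M_j$. By \ref{sss:strata}(ii) we may take $M_j=\Delta^{K_j}_*N_j$, with $N_j$ a direct image from $U_{K_j}$. Let $\kappa:K=\bigsqcup K_j\onto J$ be the projection. Then $\bigotimes M_j=\Delta^K_*(\boxtimes_\kappa(N_j))$, and $\boxtimes_\kappa(N_j)$ is a direct image from $U_K$.

By Lemma \ref{l:generators}, the target of \eqref{e:tensor} is a sum over surjections $\gamma:I\onto K$, and the source is a sum over surjections $\pi$ together with surjections $\gamma_j:I_j\onto K_j$. These are the same data, and the map on each summand is \eqref{e:base change}.
\end{proof}

\ssec{Factorization coalgebras}

\sssec{}

We regard a partition $P$ of $I$ as a set of blocks, and also as the surjection $I\onto P$. We write $P\leq Q$ if every block of $P$ lies in a block of $Q$. For $M\in\fD(\Ran X)$, put
$$M\pa{P}:=\boxtimes_P(M_b)_{b\in P}\in\fD(X^I).$$
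If $P$ has one block, then $M\pa{P}=M_I$.

\medskip

Let $B$ be a commutative coalgebra in $\fD(\Ran X)$, and let $Q$ be a partition of $I$. Comultiplication, followed by projection to the summand of \eqref{e:tensor} indexed by $I\onto Q$, gives a map
$$\phi_Q:B_I\longrightarrow (B^{\otimes Q})_I\longrightarrow B\pa{Q}.$$

\begin{definition}
The coalgebra $B$ is a factorization coalgebra if $\phi_Q$ is an isomorphism over $U(Q)$ for all $I$ and $Q$. Such coalgebras span the full subcategory $\Fact(X)$. The Lie algebras supported on $X$ span the full subcategory $\Liealg^{\ch}(X)$.
\end{definition}

\section{The Chevalley functor: recollections}\label{s:chev}

In this section $\cC$ is any presentable stable $k$-linear category with a non-unital symmetric monoidal structure that is $k$-linear and continuous in each variable. The material is standard; see \cite{GR}, Chapter 6, Sections 1, 2 and 4. It applies equally to chain complexes, where the Chevalley functor is not an equivalence.

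\ssec{Definition of the functor}\label{ss:definition}

\sssec{}

Symmetric sequences $\cS=\{\cS(m)\}_{m\geq1}$ of complexes, under the composition product, have an action and a right-lax action on $\cC$. The norm maps give a morphism from the first to the second:
\begin{equation}\label{e:norm}
\bigoplus_{m\geq 1}\bigl(\cS(m)\otimes M^{\otimes m}\bigr)_{\Sigma_m}\longrightarrow\prod_{m\geq1}\bigl(\cS(m)\otimes M^{\otimes m}\bigr)^{\Sigma_m}.
\end{equation}

Lie algebras are modules over the Lie operad for the first action. In particular $\Liealg(\cC)$ has limits, and they are computed in $\cC$. Commutative coalgebras are comodules over the commutative cooperad for the second action. For the first action, this cooperad gives the comonad $\Sym=\bigoplus_{m\geq1}\Sym^m$. So \eqref{e:norm} induces a functor
$$\res:\Symcomod(\cC)\longrightarrow\Comcoalg(\cC).$$

We identify $\Sym^m(V)$ with $(V^{\otimes m})^{\Sigma_m}$ by the norm. The comultiplication of the cofree comodule $\Sym(V)$ then has as its components the inclusions of invariants
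\begin{equation}\label{e:comult}
(V^{\otimes m})^{\Sigma_m}\longrightarrow (V^{\otimes m})^{\prod_j\Sigma_{m_j}}=\bigotimes_j\Sym^{m_j}(V),\qquad m=\sum_j m_j.
\end{equation}

\sssec{}

The functor $\triv:\cC\to\Liealg(\cC)$ of abelian Lie algebras is restriction along the augmentation $\mathrm{Lie}\to\mathbf 1$. Its left adjoint is the relative composition product $L\mapsto \mathbf 1\circ_{\mathrm{Lie}}L$. The resulting comonad is the action of the cooperad $\mathbf 1\circ_{\mathrm{Lie}}\mathbf 1$, which is the commutative cooperad up to an operadic shift (\cite{GK}). Thus, setting $\Chev(L):=(\mathbf 1\circ_{\mathrm{Lie}}L)[1]$, we have an adjunction
$$\Chev:\Liealg(\cC)\rightleftarrows\cC:\triv\circ[-1]$$
whose comonad is $\Sym$. Like any left adjoint, $\Chev$ lifts to comodules over its comonad:
$$\Chev^{\enh}:\Liealg(\cC)\longrightarrow\Symcomod(\cC).$$
This lift sends $\triv(V[-1])$ to the cofree comodule $\Sym(V)$. The \emph{Chevalley functor} is by definition $\CC:=\res\circ\Chev^{\enh}$, and $\Prim[-1]$ is its right adjoint. For $\cC=\fD(\Ran X)$, these are the functors of Theorem \ref{t:main}.

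\ssec{The filtration}

A filtered object is a sequence $F_0\to F_1\to\cdots$, regarded as a filtration of its colimit. Filtered objects are tensored by Day convolution.

\begin{lemma}\label{l:filtration}
The coalgebra $\CC(L)$ underlies a filtered coalgebra, functorially in $L$, whose associated graded coalgebra is $\Sym(L[1])$, with $\Sym^m$ in degree $m$.
\end{lemma}

\begin{proof}
Let $A$ be the non-unital commutative algebra $k$, filtered by $F_0=0$ and $F_m=k$ for $m\geq1$. Then $\gr A$ is $k$ in degree $1$ with zero product. Hence the filtered Lie algebra $A\otimes L$ has colimit $L$, and its associated graded is the abelian Lie algebra on $L$, placed in degree $1$.

The functors $\colim$ and $\gr$ are continuous, $k$-linear and symmetric monoidal. They therefore commute with the first action in \eqref{e:norm} and with relative composition products, and so with $\Chev^{\enh}$. The required filtered coalgebra is $\Chev^{\enh}(A\otimes L)$.
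\end{proof}

\section{Totalizations in stable $\infty$-categories}\label{s:tot}

\ssec{Split cosimplicial objects}

A cosimplicial object is \emph{split} if it admits a coaugmentation with extra codegeneracies. The coaugmentation is then its totalization. Consequently every functor takes a split object to a split object and preserves its totalization (\cite{L1}, Lemma 6.1.3.16). We use the following form of the Barr--Beck--Lurie theorem (\cite{L2}, Theorem 4.7.3.5; see also \cite{RV}).

\begin{theorem}\label{t:BBL}
Let $F:\cA\to\cC$ have a right adjoint $G$, and let $\cA$ admit totalizations. Suppose that $F$ is conservative, and that $F(\Tot A^\bullet)\to\Tot F(A^\bullet)$ is an isomorphism whenever $F(A^\bullet)$ is split. Then the canonical functor from $\cA$ to comodules over the comonad $FG$ is an equivalence.
\end{theorem}

\ssec{Tame cosimplicial objects}

External products need not commute with totalizations, so we single out a class of cosimplicial objects for which they do.

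\begin{definition}
A cosimplicial object of a stable category $\cD$ is tame if it lies in the thick subcategory of $\mathrm{Fun}(\mathbf\Delta,\cD)$ generated by the split objects.
\end{definition}

\begin{lemma}\label{l:tame}
Let $\cD_1,\dots,\cD_r,\cD$ be stable categories with totalizations, and let $\Phi:\cD_1\times\dots\times\cD_r\to\cD$ be exact in each variable. If $N_1^\bullet,\dots,N_r^\bullet$ are tame, then the cosimplicial object $\Phi(N_1^\bullet,\dots,N_r^\bullet)$, formed termwise, is tame, and
$$\Phi(\Tot N_1^\bullet,\dots,\Tot N_r^\bullet)\longrightarrow\Tot\Phi(N_1^\bullet,\dots,N_r^\bullet)$$
is an isomorphism.
\end{lemma}

\begin{proof}
If all the $N_i^\bullet$ are split, they form a split object of the product category, and both conclusions hold. With all arguments but one fixed, the values of the remaining argument for which both conclusions hold form a thick subcategory. So we may replace ``split'' by ``tame'' one argument at a time.
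\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\ssec{The Chevalley complex on $X^I$}

Both parts of Theorem \ref{t:main} follow from the next computation.

\begin{prop}\label{p:key}
Let $L\in\Liealg^{\ch}(\Ran X)$ and $V=L[1]$. Below, $P$ and $Q$ denote partitions of $I$.

\smallskip

\noindent{\em(a)} The object $\Chev(L)_I$ has a filtration $0=F_0\to\dots\to F_{|I|}=\Chev(L)_I$, functorial in $L$, with
$$\gr^m\simeq\bigoplus_{|P|=m}V\pa{P}.$$
In particular, $F_1\simeq V_I$.

\smallskip

\noindent{\em(b)} The fiber of the map $\phi_Q$ for the coalgebra $\CC^{\ch}(L)$ has a finite filtration with
$$\gr^m\simeq\bigoplus_{|P|=m,\ P\not\leq Q}V\pa{P}.$$
\end{prop}

\begin{proof}
We use the filtration of Lemma \ref{l:filtration}. By Proposition \ref{p:tensor}, $(V^{\otimes m})_I$ is the sum of the $V\pa{P}$ over partitions $P$ with $m$ blocks, together with a numbering of the blocks. The group $\Sigma_m$ permutes the numberings simply transitively, so
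$$\Sym^m(V)_I\simeq\bigoplus_{|P|=m}V\pa{P}.$$
This vanishes for $m>|I|$. Since evaluation at $I$ is continuous, (a) follows.

\medskip

The decomposition \eqref{e:tensor} is natural, so $\phi_Q$ is a filtered map, and $\gr\phi_Q$ is the map $\phi_Q$ for the coalgebra $\Sym(V)$. For (b), it suffices to identify the latter with the projection
$$\bigoplus_P V\pa{P}\longrightarrow\bigoplus_{P\leq Q}V\pa{P}.$$
Fix positive integers $m_q$, $q\in Q$, with sum $m$. The invariants of $\prod_q\Sigma_{m_q}$ in $(V^{\otimes m})_I$ are the sum of the $V\pa{P}$ over pairs $(P,c)$, where $c:P\onto Q$ has fibers of sizes $m_q$. Letting the $m_q$ vary, we see from \eqref{e:comult} that the comultiplication sends $V\pa{P}$ diagonally to all the summands $(P,c)$ of $(\Sym(V)^{\otimes Q})_I$. The projection to $\Sym(V)\pa{Q}$ keeps those pairs for which the composite $I\onto P\onto Q$ is the given map $I\onto Q$. There is exactly one such $c$ if $P\leq Q$, and none otherwise.
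\end{proof}

\ssec{Koszul duality}

We now prove Theorem \ref{t:main}(a).

\begin{lemma}\label{l:res}
For $\cC=\fD(\Ran X)$, the functor $\res$ is an equivalence.
\end{lemma}

\begin{proof}
Evaluation at $I$ preserves sums and products, and by Proposition \ref{p:tensor} it kills the terms of \eqref{e:norm} with $m>|I|$. The norm maps are invertible in characteristic $0$. So \eqref{e:norm} is an isomorphism, and the two actions have the same comodules.
\end{proof}

It remains to show that $\Chev^{\enh}$ is an equivalence. We check the two hypotheses of Theorem \ref{t:BBL} for $\Chev$.

\sssec{Conservativity}

Let $f:L\to L'$ be a map such that $\Chev(f)$ is invertible. We show by induction on $|I|$ that $f_I$ is invertible. If $|P|\geq2$, every block of $P$ is smaller than $I$, so $f$ induces an isomorphism on $V\pa{P}$. Thus $\Chev(f)_I$ is an isomorphism which induces isomorphisms on $\gr^m$ for all $m\geq 2$. The filtration is finite, so the induced map $f_I[1]$ on $F_1$ is an isomorphism as well.

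\sssec{Totalizations}

Let $L^\bullet$ be a cosimplicial Lie algebra such that $\Chev(L^\bullet)$ is split, and put $V^\bullet=L^\bullet[1]$. We first show by induction on $|I|$ that $V^\bullet_I$ is tame. If $|P|\geq2$, then $V^\bullet\pa{P}$ is tame, by the inductive hypothesis and Lemma \ref{l:tame} for $\Phi=\boxtimes_P$. By Proposition \ref{p:key}(a), the map
$$V^\bullet_I\longrightarrow\Chev(L^\bullet)_I$$
therefore has a tame cone. Its target is split, so its source is tame.

\medskip

Now let $L=\Tot L^\bullet$ and $V=L[1]$, so that $V_b\simeq\Tot V^\bullet_b$ for every finite set $b$. By Lemma \ref{l:tame}, the map $V\pa{P}\to\Tot\bigl(V^\bullet\pa{P}\bigr)$ is an isomorphism for every partition $P$. By Proposition \ref{p:key}(a) and the exactness of $\Tot$, the map
$$\Chev(L)_I\longrightarrow\Tot\bigl(\Chev(L^\bullet)_I\bigr)\simeq\bigl(\Tot\Chev(L^\bullet)\bigr)_I$$
is a finite extension of these, and so it is an isomorphism. This holds for all $I$, so $\Chev$ preserves the totalization of $L^\bullet$.

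\medskip

Hence $\CC^{\ch}=\res\circ\Chev^{\enh}$ is an equivalence, and its right adjoint is its inverse. \qed

\ssec{Factorization}

We now prove Theorem \ref{t:main}(b). As before, $V=L[1]$.

\sssec{Support on $X$ implies factorization}

Let $L$ be supported on $X$. By Corollary \ref{c:support}, each $V\pa{P}$ is supported on the diagonal $X^P\subset X^I$. If $P\not\leq Q$, some block of $P$ contains elements $i,i'$ from different blocks of $Q$. Then $x_i=x_{i'}$ on $X^P$, while $x_i\neq x_{i'}$ on $U(Q)$. So $V\pa{P}$ vanishes on $U(Q)$. By Proposition \ref{p:key}(b), $\phi_Q$ is an isomorphism over $U(Q)$.

\sssec{Factorization implies support on $X$}

Let $\CC^{\ch}(L)$ be a factorization coalgebra. By Corollary \ref{c:support}, it suffices to show that $V_I|_{U_I}=0$ for $|I|\geq2$, which we do by induction on $|I|$.

Let $Q$ be the partition of $I$ into singletons, so that $U(Q)=U_I$. A partition $P\not\leq Q$ has a block $b$ with $|b|\geq2$. If $b\neq I$, then $V_b$ vanishes on $U_b$ by the inductive hypothesis, and so $V\pa{P}$ vanishes on $U_I$. Over $U_I$, the only remaining piece in Proposition \ref{p:key}(b) is that of the partition with one block. Therefore
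$$V_I|_{U_I}\simeq\fib(\phi_Q)|_{U_I}=0.$$
This completes the proof of Theorem \ref{t:main}. \qed

\ssec{Variant: pro-nilpotent tensor categories}

This subsection is not needed for the main theorem. It shows that the method also gives the abstract duality of \cite{FG}, Proposition 4.3.3, whose hypothesis implies the one below.

\begin{prop}
Let $\cC$ and $\cC_n$, $n\geq 1$, be as in Section \ref{s:chev}, and suppose that all $(n+1)$-fold tensor products vanish in $\cC_n$. Suppose given jointly conservative $k$-linear symmetric monoidal functors $\cC\to\cC_n$ that preserve limits and colimits. Then $\CC:\Liealg(\cC)\to\Comcoalg(\cC)$ is an equivalence.
\end{prop}

\begin{proof}
The functor $\res$ is an equivalence as in Lemma \ref{l:res}. The given functors commute with $\Chev$ and $\Tot$, so it suffices to check the hypotheses of Theorem \ref{t:BBL} in each $\cC_n$. There the filtration of Lemma \ref{l:filtration} is finite.

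Let $L$ be any diagram of Lie algebras in $\cC_n$, and put $V=L[1]$ and $B=\Chev(L)$. Let $\cT$ be the thick subcategory of diagrams generated by the positive tensor powers of $B$. We claim that $V^{\otimes a}\otimes B^{\otimes b}\in\cT$ whenever $a+b\geq1$. This is clear if $a=0$ or $a+b>n$. For $a\geq1$, the cone of
$$V^{\otimes a}\otimes B^{\otimes b}\longrightarrow V^{\otimes (a-1)}\otimes B^{\otimes (b+1)}$$
is a finite extension of retracts of the objects $V^{\otimes(a-1+m)}\otimes B^{\otimes b}$ with $m\geq2$. The claim follows by descending induction on $a+b$ and, for fixed $a+b$, ascending induction on $a$. In particular, $V\in\cT$.

If the diagram is a single arrow and $B$ is invertible, it follows that $V$ is invertible. So $\Chev$ is conservative. If the diagram is cosimplicial and $B$ is split, it follows that $V$ is tame. By Lemma \ref{l:tame}, its totalization is then preserved by the tensor powers, hence by their retracts $\Sym^m$. So $\Chev$ preserves the totalization of $L$.
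\end{proof}

\end{document}
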